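# Sharp error rates for effective Hamiltonians of constrained quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum particle is confined by a potential to an $\varepsilon$-neighbourhood of a submanifold. Wachsmuth and Teufel reduced its dynamics to the submanifold with error $O(\varepsilon^3|t|)$. We improve the error to $O(\varepsilon^\infty|t|)$ under their hypotheses, and to $O(e^{-c\varepsilon^{-1/s}}|t|)$ for Gevrey data of order $s\ge1$, including analytic data. For $C^p$ potentials with $p>2$ we obtain $O(\varepsilon^p|t|)$. The band may be degenerate and its eigenbundle nontrivial. Examples show that all three rates are optimal, up to the constant $c$, whatever effective Hamiltonian is used.

## 1. Introduction

### 1.1 Previous results

The main theorem of Wachsmuth and Teufel [WT, Theorem 1] gives the error $C\varepsilon^3|t|$ at bounded energy. It assumes smooth data and a simple isolated band with trivial eigenbundle. To my knowledge this is still the best bound for confinement by a potential in a general geometry.

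For fibre bundles with compact fibres, such as Dirichlet tubes, Lampart–Teufel [LT] and Haag–Lampart [HL] obtain $C_N\varepsilon^N|t|$ for every $N$. Their setting excludes the present one, where the fibres are noncompact and the fibre operator has essential spectrum. Over a flat base, errors $O(\varepsilon^\infty)$ are known [So, PST, MS]. See [CPT] for a recent construction of almost invariant subspaces without topological triviality.

Exponential estimates are known in other settings:

- the time-adiabatic theorem with analytic or Gevrey data [Ne, Ma];
- scattering and wave packets over a flat base with analytic data [NS, So, HJ];
- resonance widths in analytic planar strips [DEM].

This paper proves exponential estimates for the general constraint problem and determines the optimal rate in each regularity class.

### 1.2 Setting

Let $(\mathcal A,G)$ be a complete Riemannian manifold of dimension $d+k$, and let $\mathcal C$ be a complete $d$-dimensional submanifold with volume measure $d\mu$. The normal exponential map is assumed to identify $\{|\nu|<\delta_0\}\subset N\mathcal C$ with a tube in $\mathcal A$.

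We assume bounded geometry in the tube, in the following form. There are charts of $\mathcal C$ onto $(-3,3)^d$ with bounded overlap, such that the preimages of $(-1,1)^d$ cover $\mathcal C$. Each chart carries an orthonormal normal frame. In the resulting Fermi coordinates $(x,n)$, the matrix $G$ is uniformly positive definite, and $G$ and the transition functions are uniformly $C_b^\infty$. This covers both the ambient manifold and the model $(N\mathcal C,\bar g)$ of [WT].

On $\mathcal H=L^2(\mathcal A)$ consider
$$H=-\varepsilon^2\Delta_{\mathcal A}+V^\varepsilon,\qquad V^\varepsilon(q,\nu)=V_c(q,\nu/\varepsilon)+W(q,\nu)\ \text{ in the tube}.$$
The potentials $V_c$, $W$ and $V^\varepsilon$ are real, measurable and uniformly bounded. Let $\mathcal D$ be the domain of $H$ with its graph norm, and let $\mathfrak B$ be the Banach algebra $\mathcal L(\mathcal H)\cap\mathcal L(\mathcal D)$.

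Write $y=\nu/\varepsilon=r\omega$, where $r=|y|$ and $z=(q,\omega)$ lies in the unit normal bundle $\Sigma$. On $\Sigma$ we use products of the above charts with analytic charts of the sphere, again taken to be cubes. The fibre operator on $L^2(N_q\mathcal C,dy)$ is
$$H_f(q)=-\Delta_v+V_c(q,\cdot)+W(q,0),$$
where $\Delta_v$ is the Laplacian in $y$.

**Band assumption.** There are a real function $f$ on $\mathcal C$ and numbers $0\le g_1<g_2$ such that $K(q)=H_f(q)-f(q)$ has no spectrum in $\{g_1<|t|<g_2\}$. The projections $P_0(q)=1(|K(q)|\le g_1)$ satisfy
$$\sup_q\|\langle r\rangle^mP_0(q)\|<\infty\quad\text{for every }m,\qquad \langle r\rangle=(1+r^2)^{1/2}.\tag{1.1}$$

**Regularity assumption.** One of the following holds, uniformly in the charts.

- **$(C^p)$, $p>2$ real.** $f\in C_b^\infty$. The function $W$ and the functions $z\mapsto V_c(q,r\omega)$ are bounded in the Hölder space $C^p$, uniformly in $r$.
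- **$(C^\infty)$.** $f,W\in C_b^\infty$, and all horizontal covariant, vertical and mixed derivatives of $V_c$ are bounded.
- **$(G^s)$, $s\ge1$.** The functions $G_{ab}$, $W$, $f$ and $z\mapsto V_c(q,r\omega)$ satisfy $|\partial^\alpha\,\cdot\,|\le C^{|\alpha|+1}|\alpha|!^s$, uniformly in $r$.

The hypotheses of [WT, Theorem 1] are a special case of $(C^\infty)$. One takes $g_1=0$ and lets $f$ be the band function, which is in $C_b^\infty$ by [WT, Lemma 11]. We also allow degenerate bands and groups of eigenvalues with internal crossings. The classes $(C^p)$ and $(G^s)$ require no regularity in $r$.

Put $\mathcal K=L^2(N\mathcal C,d\mu\,dy)$. Dilation and multiplication by the square root of the volume density identify $L^2$ of the tube with the functions in $\mathcal K$ supported in $r<\delta_0/\varepsilon$. We use this identification throughout.

Fix a smooth cutoff $\vartheta=\vartheta_0(\varepsilon r)$ with values in $[0,1]$, equal to $1$ for $\varepsilon r\le\delta_0/4$ and supported in $\varepsilon r<\delta_0/2$. The effective Hilbert space $\mathcal H_{\rm eff}=P_0\mathcal K$ consists of the $L^2$ sections of the eigenbundle over $\mathcal C$. Define
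$$I:\mathcal H_{\rm eff}\to\mathcal H,\quad Iu=\vartheta u,\qquad S=II^*=\vartheta P_0\vartheta .$$

### 1.3 Results

**Theorem 1.** Fix $E\in\mathbb R$. There are $C,c>0$ and a rate
$$\eta(\varepsilon)=\begin{cases}\varepsilon^p&\text{under }(C^p),\\ O(\varepsilon^\infty)&\text{under }(C^\infty),\\ \exp(-c\varepsilon^{-1/s})&\text{under }(G^s),\end{cases}$$
with the following property. For all small $\varepsilon$ there are an orthogonal projection $P$ on $\mathcal H$ and a map $U:\mathcal H\to\mathcal H_{\rm eff}$, with $U^*U=P$ and $UU^*=1$, such that:

**(a)** $\|P-S\|_{\mathfrak B}+\|U^*-I\|\le C\varepsilon$, and $\|[H,P]\,1(H\le E)\|\le C\eta$.

**(b)** $H_{\rm eff}=UHU^*$ is self-adjoint on $U\mathcal D$. For all $t\in\mathbb R$ and all Borel functions $\chi:\mathbb R\to[-1,1]$ supported in $(-\infty,E]$,
$$\big\|\big(e^{-itH}-U^*e^{-itH_{\rm eff}}U\big)P\chi(H)\big\|\le C\eta\,|t|.\tag{1.2}$$

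**(c)** $\|(HU^*-U^*H_{\rm eff})\,1(H_{\rm eff}\le E)\|\le C\eta$. In particular, each point of $\sigma(H_{\rm eff})\cap(-\infty,E)$ is within $C\eta$ of $\sigma(H)$.

**(d)** In the setting of [WT, Theorem 1], $U$ can be chosen so that also
$$\|(H_{\rm eff}-H'_{\rm eff})\,1(H'_{\rm eff}\le E)\|\le C\varepsilon^3,$$
where $H'_{\rm eff}$ is the effective Hamiltonian of [WT] with cutoff energy $E+4$.

By (d), the explicit second-order formula of [WT, Theorem 2] also describes our effective Hamiltonian up to $O(\varepsilon^3)$.

**Theorem 2 (optimality).** Let $\mathcal C$ be a straight line in $\mathbb R^2$, and let $W=0$. In each regularity class there is an $\varepsilon$-independent $V_c$, whose ground state band satisfies the band assumption, such that the following holds for every small $\varepsilon$.

Let $P=U^*U$ be any orthogonal projection with $\|P-S\|\le1/4$, and let $H_{\rm eff}$ be any self-adjoint operator. Suppose the left side of (1.2), with $\chi=1_{(-\infty,0]}$, is at most $\eta'|t|$ for all $t$. Then
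$$\eta'\ge c\,\varepsilon^p\ \text{ in the case }(C^p),\qquad \eta'\ge\exp(-C\varepsilon^{-1/s})\ \text{ in the case }(G^s).$$
In the case $(C^\infty)$, given any positive function $\eta_0(\varepsilon)=O(\varepsilon^\infty)$, one can choose $V_c$ so that $\eta'\ge\eta_0(\varepsilon)$.

We do not determine the best constant in the exponent.

**Method.** The proof does not expand $P$ in powers of $\varepsilon$. We compare $H$ with the scalar operator $F=-\varepsilon^2\Delta_\Sigma+f$, which commutes with $r$. At energy $\lambda$, the band occupies a rectangle in the joint spectrum of $F$ and $r$. The boundary of this rectangle is classically forbidden, so a cutoff to the rectangle is almost conserved and almost a projection. We then glue finitely many energy windows. The view of non-adiabatic transitions as phase-space tunnelling comes from Martinez [Ma] and Nakamura [Na].

Constants $C,c$ depend only on the data and on $E$, unless indicated otherwise. We put
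$$g=\tfrac12(g_1+g_2),\qquad w=\tfrac1{10}(g_2-g_1),$$
so that $g_1=g-5w$ and $g_2=g+5w$.

## 2. Normal form

Give $\Sigma$ the Sasaki metric. It has bounded geometry, and $\Delta_\Sigma=\Delta_h+\Delta_\omega$ is the sum of the horizontal and spherical Laplacians. The operator
$$F=-\varepsilon^2\Delta_\Sigma+f$$
acts on the second factor of $\mathcal K=L^2(r^{k-1}dr)\otimes L^2(\Sigma)$. Parallel transport acts on the fibres by orthogonal maps, so $F$ preserves the degree of spherical harmonics. Hence $F$ commutes strongly with $\Delta_v$, as well as with $r$.

Let $\mathcal W=D(F)\cap D(\Delta_v)$, with norm $\|u\|_{\mathcal W}=\|u\|+\|Fu\|+\|\Delta_vu\|$. In the coordinates $(x,n)$, both $H$ and $F-\Delta_v$ are uniformly elliptic semiclassical operators with $C^\infty_b$ coefficients, up to bounded potentials. By elliptic regularity, for $u$ supported in $\varepsilon r\le\delta_0/2$,
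$$u\in\mathcal D\iff u\in\mathcal W,\qquad \|u\|_{\mathcal D}\asymp\|u\|_{\mathcal W}.\tag{2.1}$$
Both norms are equivalent to the semiclassical $H^2$ norm.

**Lemma 1.** In the region $\varepsilon r\le\delta_0/2$,
$$H=-\Delta_v+F+B=F+K+D.\tag{2.2}$$
For each fixed $r$, the operators $B$ and $D$ act on $\Sigma$ as symmetric operators $B_r,D_r$ of the form $\sum_{|\alpha|\le2}b_\alpha(\varepsilon\partial_z)^\alpha$. The coefficients of $B_r-V^\varepsilon$ are uniformly $C^\infty_b$, and uniformly Gevrey of order $s$ under $(G^s)$. If $D$ is extended by zero to larger $r$, then
$$\|\langle r\rangle^{-1}Du\|\le C\varepsilon\|u\|_{\mathcal W}.\tag{2.3}$$

*Proof.* After the change of density, $-\Delta_{\mathcal A}$ becomes $d^*G^{-1}d+V_{\rm geo}$. The adjoint is taken for $d\mu\,d\nu$, and the potential $V_{\rm geo}$ is as regular as $G$. Put $\rho=|\nu|$ and
$$b=G^{-1}-\sum_\alpha\partial_{n^\alpha}\otimes\partial_{n^\alpha}.$$
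By the Gauss lemma, $b$ annihilates $d\rho$. It is therefore a family $b_\rho$ of tensors on $\Sigma$.

In the frame $(\nabla^h_i,\partial_{n^\alpha})$, the horizontal, mixed and vertical blocks of $G^{-1}$ are $G_{\mathcal C}^{-1}+O(\rho)$, $O(\rho^2)$ and $1+O(\rho^2)$ [WT, Proposition 2]. The angular part of $\partial_{n^\alpha}$ is $\rho^{-1}$ times an analytic vector field on the sphere. By Taylor's formula with integral remainder,
$$b_\rho=G_\Sigma^{-1}+b^v+\rho\, b'_\rho .$$
Here $b^v$ is tangent to the spheres, and $b^v,b'_\rho$ are as regular as $G$, uniformly in $\rho$. This gives (2.2) with
$$D_r=\varepsilon^2d^*b^vd+\varepsilon r\cdot\varepsilon^2d^*b'_{\varepsilon r}d+W(q,\varepsilon y)-W(q,0)+\varepsilon^2V_{\rm geo}$$
and $B=D+V_c+W(q,0)-f$.

The first term of $D$ contains only angular derivatives. Applied to $u$, it is pointwise at most $C\varepsilon^2\langle r\rangle^2(|\nabla_v^2u|+|\nabla_vu|)$. By the elliptic estimate on $\Sigma$, the other terms have $L^2(\Sigma)$ norm at most $C\varepsilon\langle r\rangle(\|Fu\|_{L^2(\Sigma)}+\|u\|_{L^2(\Sigma)})$. Since $\varepsilon\langle r\rangle\le C$, (2.3) follows. ∎

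As $D$ commutes with $r$, (2.3) also gives, for $R\ge1$,
$$\|Du\|\le C\varepsilon\|\langle r\rangle u\|_{\mathcal W},\qquad \|1(r\le R)Du\|\le C\varepsilon R\|u\|_{\mathcal W}.\tag{2.4}$$

**Lemma 2.** Let $T$ be $P_0$ or $KP_0$.

1. For every $m$, the operator $\langle r\rangle^mT\langle r\rangle^m$ is $O(1)$ from $\mathcal K$ to $D(\Delta_v)$ and from $D(F)$ to $\mathcal W$.
2. $[F,T]=O(\varepsilon)$ from $D(F)$ to $\mathcal K$.
3. For fixed $\tau\in C_c^\infty(\mathbb R)$ and bounded $\lambda$, $\|[\tau(F-\lambda),T]\|\le C_\tau\varepsilon$.

*Proof.* For $|\zeta|=g$, the resolvent $(K(q)-\zeta)^{-1}$ maps $\langle r\rangle^mL^2$ to $\langle r\rangle^mH^2$, uniformly in $q$, for every $m\in\mathbb Z$. Indeed, conjugating $K(q)$ by $\langle\kappa r\rangle^m$ changes it by a first-order operator of size $O(\kappa)$, and $\kappa$ can be taken small.

The derivative $\nabla^h$ commutes with $\Delta_v$ and $r$, and the potential in $K$ has two bounded horizontal derivatives. Differentiating the Riesz integral over $|\zeta|=g$ shows that $(\nabla^h)^jT$ has the same mapping property for $j\le2$.

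By (1.1) and duality, $P_0=P_0^2$ maps $\langle r\rangle^mL^2$ to $\langle r\rangle^{-m}L^2$. The same is then true of $T=TP_0$. When $T=TP_0P_0$ is differentiated at most twice, each term keeps an undifferentiated factor. Thus
$$\langle r\rangle^m\big((\nabla^h)^jT\big)\langle r\rangle^m:L^2(N_q\mathcal C)\to H^2(N_q\mathcal C)$$
is uniformly bounded for $j\le2$. In particular, $\Delta_\omega T$ and its adjoint are bounded. Moreover,
$$[\varepsilon^2\Delta_h,T]=2\varepsilon(\nabla^hT)\cdot\varepsilon\nabla^h+\varepsilon^2(\Delta_hT),\qquad \|\varepsilon\nabla^hu\|^2\le\langle u,(F-f)u\rangle .$$
This proves (2), also with weights $\langle r\rangle^m$ on both sides, and hence (1). Statement (3) follows from (2) by the Helffer–Sjöstrand formula. ∎

Since $[H,\vartheta]=O(\varepsilon)$ from $\mathcal D$ to $\mathcal H$, the two lemmas give
$$\begin{aligned}P_0\vartheta H&=(F+KP_0)P_0\vartheta+O(\varepsilon)&&\text{from }\mathcal D\text{ to }\mathcal K,\\ H\vartheta P_0&=\vartheta(F+KP_0)P_0+O(\varepsilon)&&\text{from }D(F)\text{ to }\mathcal H.\end{aligned}\tag{2.5}$$
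Also $S^2-S=\vartheta P_0(\vartheta^2-1)P_0\vartheta$, and $r\ge c/\varepsilon$ where $\vartheta\ne1$. Therefore
$$\|S\|_{\mathfrak B}\le C,\qquad\|S^2-S\|_{\mathfrak B}\le C\varepsilon,\qquad\|[H,S]\|_{\mathcal D\to\mathcal H}\le C\varepsilon.\tag{2.6}$$

## 3. Iterated commutators

Put $\Xi=1(F\le E+1+g_2)$. Call a triple $(N,h,R)$ *admissible* if for all $r\le R$ we can write $B_r=B'_r+B''_r$, where $B'_r$ is a symmetric second-order differential operator with $C_b^\infty$ coefficients, and
$$\|B_r''\|\le h^N,\qquad\|\mathrm{ad}_F^n(B'_r)\,\Xi\|\le n!\,h^n\quad(1\le n\le N).\tag{3.1}$$
Here $\mathrm{ad}_F(A)=[F,A]$. The range of $\Xi$ in $L^2(\Sigma)$ lies in $H^\infty(\Sigma)$, so these expressions are defined.

**Lemma 3.** The following triples are admissible, provided $\varepsilon R\le\delta_0/2$.

1. Under $(C^p)$: $N=\lceil p\rceil$, $h=C\varepsilon^{p/N}$, any $R$.
2. Under $(C^\infty)$: any $N$, $h=C_N\varepsilon^{1/2}$, $R=\varepsilon^{-1/2}$.
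3. Under $(G^s)$: any $N$ with $\varepsilon N^s\le c$, $h=C\varepsilon N^{s-1}$, any $R$.

*Proof.* Identify an operator $A=\sum a_\alpha(z)(\varepsilon\partial)^\alpha$ with its symbol $\sum a_\alpha(z)\xi^\alpha$. By Leibniz' rule, $[F,A]$ has the symbol
$$\sum_{|\gamma|\ge1}\frac{\varepsilon^{|\gamma|}}{\gamma!}\big(\partial_\xi^\gamma F\,\partial_z^\gamma A-\partial_\xi^\gamma A\,\partial_z^\gamma F\big).\tag{3.2}$$
In particular, $\mathrm{ad}_F^n(B'_r)$ has order at most $n+2$.

We begin with (3). Take $B'=B$, and fix $n\ge1$ with $\varepsilon n^s\le c$.

*Coefficients.* The coefficients of $\mathrm{ad}^n_F(B_r)$ at a point depend only on the $2n$-jets of the coefficients of $F$ and $B_r$ at that point. Move the point to $z=0$, and replace the coefficients by their Taylor polynomials of degree $2n$. For a polynomial symbol $A=\sum a_{\alpha\beta}z^\beta\xi^\alpha$ put
$$|A|_t=\sum|a_{\alpha\beta}|\,(t/\kappa)^{|\beta|}t^{|\alpha|},\qquad\kappa=C'n^{s-1}.$$
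This norm is submultiplicative for the pointwise product. For $|\beta|\le2n$ we have $|\beta|!^{s-1}\le(2n)^{(s-1)|\beta|}$. Hence $|F|_3+|B_r|_3\le C$ if $C'$ is large.

Let $1\le t\le2$, and let $A$ have degree at most $n+2$ in $\xi$. Checking on monomials, with the binomial theorem, gives
$$|\partial_z^\gamma A|_t\le\gamma!\,(\kappa n)^{|\gamma|}|A|_{t+1/n},\qquad|\partial_\xi^\gamma A|_t\le(n+2)^{|\gamma|}|A|_t,\qquad\sum_\gamma\frac{|\partial_z^\gamma F|_t}{\gamma!\,\kappa^{|\gamma|}}\le|F|_3 .$$
The first product in (3.2) vanishes for $|\gamma|>2$. Also $\varepsilon\kappa(n+2)\le1$ if $c$ is small. Therefore
$$|[F,A]|_t\le C\varepsilon\kappa n\,|A|_{t+1/n}.$$
Iterating $n$ times between $t=2$ and $t=1$ shows that all coefficients of $\mathrm{ad}_F^n(B_r)$ are pointwise at most $(C\varepsilon n^s)^n$.

*Derivatives on $\operatorname{Ran}\Xi$.* We use nested domains, as in [KN]. For a family $v$ of functions on the charts, let $[v]_m$ be the $\ell^2$ sum of their $L^2$ norms on the cube $(-2+m\varepsilon,\,2-m\varepsilon)^{d+k-1}$. The interior elliptic estimate on cubes of size $\varepsilon$ gives, for $m\le n+1$,
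$$\sum_{|\gamma|\le2}[(\varepsilon\partial)^\gamma v]_{m+1}\le C\big([Fv]_m+[v]_m\big).\tag{3.3}$$
Define
$$\mu_m=\sup\big\{[(\varepsilon\partial)^\alpha u]_{|\alpha|}:\ |\alpha|\le m,\ u\in\operatorname{Ran}\Xi,\ \|u\|\le1\big\}.$$
The operator $F$ preserves $\operatorname{Ran}\Xi$ and is bounded there. Thus $\mu_1\le C$ by (3.3). For $|\alpha|=m\le n$, Leibniz' rule gives
$$[F(\varepsilon\partial)^\alpha u]_{m+1}\le C\mu_m+C\sum_{l=1}^m\binom ml(C\varepsilon)^l\,l!^s\,\mu_{m+1}\le C\mu_{m+1},$$
because $\binom ml l!^s\le n^{sl}$. Now (3.3) yields $\mu_{m+2}\le C\mu_{m+1}$, and so $\mu_{n+2}\le C^n$.

There are at most $C^n$ multi-indices of length at most $n+2$. Altogether, for $n\le N$,
$$\|\mathrm{ad}_F^n(B_r)\Xi\|\le(C\varepsilon n^s)^n\le n!\,(Ce\,\varepsilon N^{s-1})^n.$$
This proves (3).

In (1) and (2), $N$ is fixed, and each $(\varepsilon\partial)^\alpha$ is bounded on $\operatorname{Ran}\Xi$ by elliptic regularity. By (3.2), each coefficient of $\mathrm{ad}_F^n(B_r')$ is a finite sum of terms $\varepsilon^j\,a\,\partial^\beta b$. Here $a$ is uniformly bounded, $b$ is a coefficient of $B'_r$, and $j\ge\max(n,|\beta|)$.

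For (2), take $B'=B$. Each $\partial_z$ is a combination of horizontal derivatives with bounded coefficients and vertical derivatives with coefficients $O(r)$. Hence $|\partial^\beta b|\le C_\beta R^{|\beta|}$, and each term is $O((\varepsilon R)^n)$.

For (1), mollify $V^\varepsilon$ in $z$ at scale $\varepsilon$, using a partition of unity and a real kernel whose moments of orders $1,\dots,\lceil p\rceil$ vanish. Let $B''$ be the mollification error. Then $\|B''\|\le C\varepsilon^p$ and $|\partial^\beta b|\le C_\beta\varepsilon^{-(|\beta|-p)_+}$. Each term is therefore $O(\varepsilon^{\min(n,p)})$, and $\min(n,p)\ge np/N$ for $n\le N$. ∎

## 4. Construction of the projection

**Proposition 4.** There are $\delta,c_*,C_*>0$ such that the following holds for small $\varepsilon$. Let $(N,h,R)$ be admissible, with $\varepsilon^{-1/2}\le R\le\delta/\varepsilon$ and
$$\eta:=C_*^N\big((Nh)^N+e^{-c_*R}\big)\le\varepsilon .$$
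Then there is an orthogonal projection $P$ with
$$\|P-S\|_{\mathfrak B}\le C\varepsilon,\qquad\|[H,P]\,1(H\le E)\|\le C\eta .$$
All constants, including the threshold for $\varepsilon$, are independent of $N,h,R$.

Fix an $\varepsilon$-independent $\lambda_0\le E$ with $H\ge\lambda_0$. Take $\delta<\delta_0/4$; it will be decreased in Steps 1 and 5. In Steps 1–5, $\lambda\in[\lambda_0,E+1]$ is arbitrary. For an operator $Z$ on $\mathcal H$, we write $\|Z\|_{\mathcal W}$ and $\|Z\|_{\mathcal D}$ for its norms as a map into $\mathcal W$ and into $\mathcal D$.

### Step 1. Two elliptic regions

We claim that there is $c_1>0$ such that
$$\|(H-\lambda)u\|\ge2c_1\|u\|_{\mathcal W}\tag{4.1}$$
whenever $u\in\mathcal W$ is supported in $r\le R$ and is of one of the following types:

- **(I)** $u=1(|F-\lambda\mp g|\le3w)u$, for one choice of sign.
- **(II)** $u=1(|F-\lambda|\le g+w)u$, and $u$ is supported in $r\ge R/16$.

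In case (I), the gap gives $\|(K\pm g)u\|\ge5w\|u\|$. Hence
$$\|(F-\lambda+K)u\|\ge\tfrac25\|(K\pm g)u\|.$$
In case (II), $\|P_0u\|\le CR^{-1}\|u\|$ by (1.1). So $\|Ku\|\ge(g+4w)\|u\|$ for small $\varepsilon$, and
$$\|(F-\lambda+K)u\|\ge\frac{3w}{g+4w}\|Ku\|.$$
In both cases the right side dominates $c\|u\|_{\mathcal W}$, because $K+\Delta_v$ is bounded and $\|Fu\|\le C\|u\|$. By (2.4), $\|Du\|\le C\delta\|u\|_{\mathcal W}$. This proves (4.1) for small $\delta$.

Put
$$a=\tfrac12\min(c_1,w,1),\qquad\Pi=1(|H-\lambda|\le2a),\qquad H_\lambda=(H-\lambda)\Pi .$$
Let $X=\theta(r)\varphi(F-\lambda)$, where $\varphi$ is bounded and $\theta$ is a smooth cutoff supported in $r\le R$. By (2.1), $X$ acts on $\mathcal H$ and preserves $\mathcal D$. By (2.2),
$$[H,X]=-[\Delta_v,\theta]\,\varphi(F-\lambda)+[B,\varphi(F-\lambda)]\,\theta .\tag{4.2}$$
We have $(H-\lambda)X\Pi=X\Pi H_\lambda+[H,X]\Pi$ and $\|H_\lambda\|\le c_1$. If the supports of $\theta$ and $\varphi$ are as in (I) or (II), then (4.1) gives
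$$c_1\|X\Pi\|_{\mathcal W}\le\|[H,X]\Pi\|.\tag{4.3}$$

### Step 2. Cutoffs and a commutator expansion

We use Ehrenpreis cutoffs [Hö, Theorem 1.4.2]. For each interval there is $\phi\in C_c^\infty(\mathbb R;[0,1])$, equal to $1$ on the interval and supported in its $w$-neighbourhood, with
$$|\phi^{(m)}|\le(C_1N)^m\qquad(m\le N+1).$$
Our intervals lie in $[-g-2w,\,g+2w]$. Write $\phi(x)=\int\hat\phi(t)e^{itx}dt$. By Cauchy–Schwarz and Plancherel,
$$\int|t|^N|\hat\phi(t)|\,dt\le C(C_1N)^{N+1}\le(CN)^N.$$

Put $\phi_m=h^m\phi^{(m)}(F-\lambda)$. We will take $C_*\ge2C_1$. Then $\eta\le1$ implies $C_1Nh\le\frac12$, and so $\|\phi_m\|\le2^{-m}$.

In the region $r\le R$, for $0\le m<N$, we claim that
$$[\phi_m,B]=\sum_{l=m+1}^{N-1}\beta_{l-m}\,\phi_l+\mathcal R_m,\qquad\|\beta_n\|\le2,\quad\|\mathcal R_m\|\le(CNh)^N,\tag{4.4}$$
where all operators commute with $r$.

To prove this, put $\tilde B=B'\Xi+(B'\Xi)^*(1-\Xi)$. Since $\phi_m=\phi_m\Xi$, we have $[\phi_m,B']=[\phi_m,\tilde B]$. By (3.1), the $n$-th weak derivative of $\tilde B(t)=e^{itF}\tilde Be^{-itF}$ has norm at most $2\,n!\,h^n$ for $1\le n\le N$. Insert its Taylor expansion, with remainder of order $N-m$, into
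$$\phi_m\tilde B=h^m\int(it)^m\hat\phi(t)\,\tilde B(t)\,e^{it(F-\lambda)}dt .$$
This gives (4.4) for $\tilde B$, with $\beta_n=\mathrm{ad}_F^n(\tilde B)/(n!\,h^n)$ and a remainder of norm at most $2h^N\int|t|^N|\hat\phi|$. Finally, $\|[\phi_m,B'']\|\le2h^N$.

We also need radial cutoffs. A *chain* is a sequence $\theta_0,\dots,\theta_J$ of smooth radial functions with values in $[0,1]$, such that $\theta_{j+1}=1$ near $\operatorname{supp}\theta_j$ and each $\theta_j$ varies on a large fixed length $\ell$. Its first and second derivatives are then $O(1/\ell)$. We fix $\ell$ so large that
$$\|[\Delta_v,\theta_j]u\|\le\tfrac12c_1\|\theta_{j+1}u\|_{\mathcal W}.\tag{4.5}$$
A radial margin of width $R/16$ has room for $J\ge cR$ steps.

### Step 3. The forbidden region in $F$

Let $\phi$ be the cutoff for the interval $[\pm g-2w,\,\pm g+2w]$, for one choice of sign. Take a chain with $\theta_0=1$ on $r\le R/2$ and $\operatorname{supp}\theta_J\subset\{r\le R\}$. Put $x_{m,j}=\|\theta_j\phi_m\Pi\|_{\mathcal W}$ for $0\le m<N$. By (2.1), $x_{m,j}\le C$. By (4.2)–(4.5), for $j<J$,
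$$x_{m,j}\le\tfrac12x_{m,j+1}+C\sum_{l=m+1}^{N-1}x_{l,j}+(CNh)^N .$$
Hence $y_m=\max_j(2/3)^jx_{m,j}$ satisfies
$$y_m\le\tfrac34y_m+C\sum_{l=m+1}^{N-1}y_l+(CNh)^N+C(2/3)^J .$$
Downward induction on $m$ gives $y_0\le C^N\big((Nh)^N+e^{-cR}\big)$. We now fix $C_*\ge 2C_1$ and $c_*$ so that this bound and the remainder in (4.4) are at most $\eta$. Adding the two signs,
$$\big\|1(r\le R/2)\;1\big(\big||F-\lambda|-g\big|\le2w\big)\,\Pi\big\|\le2\eta.\tag{4.6}$$

### Step 4. An almost conserved cutoff

From now on, $\phi$ is the cutoff for $[-g,g]$. Its derivatives are supported in $g\le|t|\le g+w$. By (4.6), $\|1(r\le R/2)\phi_l\Pi\|\le2^{1-l}\eta$ for $l\ge1$. Then (4.4) gives
$$\|[B,\phi_0]\theta\Pi\|\le C\eta\qquad\text{if }|\theta|\le1,\ \operatorname{supp}\theta\subset\{r\le R/2\}.\tag{4.7}$$

Take a chain with $\theta_0=1$ near $\{R/8\le r\le R/4\}$ and $\operatorname{supp}\theta_J\subset\{R/16\le r\le R/2\}$. Apply (4.3) in case (II). The numbers $x_j=\|\theta_j\phi_0\Pi\|_{\mathcal W}$ satisfy $x_j\le\frac12x_{j+1}+C\eta$ and $x_J\le C$. After decreasing $c_*$ if necessary,
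$$\|\theta_0\phi_0\Pi\|_{\mathcal W}\le C\eta.\tag{4.8}$$

Fix a smooth radial $\theta$ with values in $[0,1]$ and bounded derivatives, equal to $1$ for $r\le R/8$ and to $0$ for $r\ge R/4$. Define the self-adjoint contraction
$$Q_\lambda=\theta(r)\,\phi(F-\lambda)$$
on $\mathcal H$. Then, for $|\lambda'-\lambda|\le w$,
$$\|[H,Q_\lambda]\Pi\|+\|(Q_\lambda^2-Q_\lambda)\Pi\|+\|(Q_{\lambda'}-Q_\lambda)\Pi\|\le C\eta.\tag{4.9}$$
The first term is bounded by (4.2), (4.7) and (4.8). For the second, write
$$Q_\lambda^2-Q_\lambda=\theta^2(\phi_0^2-\phi_0)+(\theta^2-\theta)\phi_0$$
and use (4.6) and (4.8). The third is bounded by (4.6).

### Step 5. Comparison with the band projection

We claim that
$$\|(Q_\lambda-S)\Pi\|\le C\varepsilon.\tag{4.10}$$

Put $Y=Q_\lambda\Pi$, viewed as a map into $\mathcal W$, and $P_0^\perp=1-P_0$. By (4.9),
$$(F-\lambda+K+D)Y=YH_\lambda+O(\eta).$$
Fix $\tau\in C_c^\infty$ with $\tau(t)=t$ for $|t|\le g+w$ and $|\tau|\le g+2w$. Then $(F-\lambda)Y=\tau(F-\lambda)Y$. Applying $P_0^\perp$ and using Lemma 2(3),
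$$KP_0^\perp Y=P_0^\perp YH_\lambda-\tau(F-\lambda)P_0^\perp Y-P_0^\perp DY+O(\varepsilon).$$
We have $DY=1(r\le R)D\,\Xi(P_0Y+P_0^\perp Y)$. So (2.4) and Lemma 2(1) give
$$\|DY\|\le C\varepsilon+C\delta\|KP_0^\perp Y\|.$$
Since $\|KP_0^\perp Y\|\ge(g+5w)\|P_0^\perp Y\|$ and $\|H_\lambda\|\le w$, it follows that
$$\|KP_0^\perp Y\|\le\Big(\frac{g+3w}{g+5w}+C\delta\Big)\|KP_0^\perp Y\|+C\varepsilon .$$
For small $\delta$, this shows that $P_0^\perp Y=O(\varepsilon)$.

Next fix $\sigma\in C_c^\infty((-g,g);[0,1])$ with $\sigma=1$ on $|t|\le g-2w$. Put $Z=(1-\sigma(F-\lambda))P_0\vartheta\Pi$. By (2.5) and Lemma 2(3),
$$(F-\lambda)Z=ZH_\lambda-KP_0Z+O(\varepsilon).$$
Hence $(g-2w)\|Z\|\le(g-4w)\|Z\|+C\varepsilon$, so $Z=O(\varepsilon)$.

Therefore, modulo $O(\varepsilon)$,
$$P_0\vartheta\Pi\equiv P_0\,\vartheta\,\sigma(F-\lambda)\Pi\equiv P_0\,\theta\,\sigma(F-\lambda)\Pi\equiv P_0Y\equiv Y.$$
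The first step uses the bound on $Z$ and Lemma 2(3). The second uses $\|P_0(\vartheta-\theta)\|\le CR^{-2}\le C\varepsilon$. The third uses (4.6). Multiplying by $\vartheta$ gives (4.10).

### Step 6. Gluing

We use a standard bound for Sylvester equations. Let $T$ be self-adjoint with spectrum in $[\mu-b,\mu+b]$. Let $Z$ be bounded into $\mathcal D$, with $Z=1(|H-\mu|\ge b')Z$ and $b'>b$. Then
$$\|Z\|_{\mathcal D}\le C_{\mu,b,b'}\|HZ-ZT\|.\tag{4.11}$$
Indeed, $\|(H-\mu)Z\|\le\|HZ-ZT\|+(b/b')\|(H-\mu)Z\|$.

Let $\lambda_j=\lambda_0+ja$, and let $L$ be the first index with $\lambda_L>E$. Put
$$Q_j=Q_{\lambda_j},\qquad\Pi_j=1(\lambda_j\le H<\lambda_{j+1}),\qquad\hat\Pi_j=\Pi_{j-1}+\Pi_j+\Pi_{j+1},$$
$$\bar\Pi=\sum_{j=0}^L\Pi_j,\qquad A=\sum_{j=0}^LQ_j\Pi_j .$$
The number $L$ is independent of $\varepsilon$, and (4.9), (4.10) hold for $\lambda=\lambda_j$ with $\hat\Pi_j$ in place of $\Pi$. Write $\approx$ for equality up to $O(\eta)$ in $\mathcal L(\mathcal H)$.

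By (4.9) and (4.11),
$$[H,A]\approx0,\qquad\|(1-\hat\Pi_j)Q_j\Pi_j\|_{\mathcal D}\le C\eta.\tag{4.12}$$
For $j,l\le L$ we have $\Pi_l(A-A^*)\Pi_j=\Pi_l(Q_j-Q_l)\Pi_j$. This is $O(\eta)$, by (4.9) if $|j-l|\le1$, and by (4.12) and its adjoint otherwise. Thus $\bar\Pi(A-A^*)\bar\Pi\approx0$.

Let $X=A-S\bar\Pi$. By (4.10), (4.12) and (2.6), both $X$ and $[H,X]$ are $O(\varepsilon)$. Since $X=X\bar\Pi$, it follows that $\|X\|_{\mathcal D}+\|X^*\|_{\mathcal D}\le C\varepsilon$. Define the self-adjoint operator
$$\tilde P=S+X+X^*-\tfrac12(\bar\Pi X+X^*\bar\Pi).$$
Then
$$\|\tilde P-S\|_{\mathfrak B}\le C\varepsilon,\qquad \tilde P\bar\Pi=A+\tfrac12\bar\Pi(A^*-A)\bar\Pi .$$
Hence $\|\tilde P\bar\Pi-A\|_{\mathcal D}\le C\eta$ and $[H,\tilde P]\bar\Pi\approx0$.

Now let $j<L$, so that $\hat\Pi_j\le\bar\Pi$. By (4.12), $\|\tilde P\Pi_j-\hat\Pi_jQ_j\Pi_j\|_{\mathcal D}\le C\eta$. Using (4.9) again,
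$$\tilde P^2\Pi_j\approx A\hat\Pi_jQ_j\Pi_j\approx Q_j\hat\Pi_jQ_j\Pi_j\approx Q_j^2\Pi_j\approx Q_j\Pi_j\approx\tilde P\Pi_j,$$
$$[H,\tilde P^2]\Pi_j=[H,\tilde P]\tilde P\Pi_j+\tilde P[H,\tilde P]\Pi_j\approx0 .$$
So $\Theta=\tilde P^2-\tilde P$ satisfies $\|\Theta\,1(H\le E)\|_{\mathcal D}\le C\eta$. By (2.6), also $\|\Theta\|_{\mathfrak B}\le C\varepsilon$.

Following Nenciu [Ne], we replace $\tilde P$ by its spectral projection near $1$:
$$P=\tfrac12+(\tilde P-\tfrac12)(1+4\Theta)^{-1/2}.$$
This is an orthogonal projection, because $(\tilde P-\frac12)^2=\frac14(1+4\Theta)$. The binomial series converges in $\mathfrak B$ and gives $P-\tilde P=Z\Theta$ with $\|Z\|_{\mathfrak B}\le C$. Thus
$$\|P-S\|_{\mathfrak B}\le C\varepsilon,\qquad\|(P-\tilde P)1(H\le E)\|_{\mathcal D}\le C\eta .$$
Together with $[H,\tilde P]\bar\Pi\approx0$, this proves Proposition 4. ∎

## 5. Proof of Theorem 1

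Apply Lemma 3 and Proposition 4 with $E+4$ in place of $E$, choosing the parameters as follows.

- Under $(C^p)$, take $N=\lceil p\rceil$ and $R=\delta/\varepsilon$. Then $\eta\le C\varepsilon^p$.
- Under $(G^s)$, take $R=\delta/\varepsilon$ and $N=\lfloor c'\varepsilon^{-1/s}\rfloor$. For small $c'$ we have $C_*Nh\le e^{-1}$ and $C_*^N\le e^{c_*R/2}$. Then $\eta\le C\exp(-c\varepsilon^{-1/s})$.
- Under $(C^\infty)$, take $R=\varepsilon^{-1/2}$. For each $N\ge3$, we have $\eta\le\varepsilon^{N/3}$ once $\varepsilon\le\varepsilon_N$. Let $N=N(\varepsilon)\to\infty$ so slowly that $\varepsilon\le\varepsilon_{N(\varepsilon)}$. Then $\eta=O(\varepsilon^\infty)$. This is allowed because the constants in Proposition 4 do not depend on $N$.

**(a)** By (1.1), $I^*I=1+O(\varepsilon)$. Hence $PI=I+O(\varepsilon)$, and
$$U^*:=PI(I^*PI)^{-1/2}$$
is an isometry with $U^*=I+O(\varepsilon)$. Its range is all of $\operatorname{Ran}P$, since $PII^*P=P+O(\varepsilon)$. The remaining statements are those of Proposition 4.

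**(b)** We argue as in [WT]. Put
$$H_d=PHP+P^\perp HP^\perp,\qquad H_o=H-H_d=(1-2P)[H,P].$$
By (2.6) and (a), $\|H_o\|_{\mathcal D\to\mathcal H}\le C\varepsilon$. By the Kato–Rellich theorem, $H_d$ is self-adjoint on $\mathcal D$. It commutes with $P$ and is bounded below by $\lambda_0$. So $H_{\rm eff}=UH_dU^*$ is self-adjoint on $U\mathcal D$, and
$$\big(e^{-itH}-U^*e^{-itH_{\rm eff}}U\big)P=[e^{-itH},P]+P\big(e^{-itH}-e^{-itH_d}\big).$$
By Duhamel's formula, each term on the right, multiplied on the right by $\chi(H)$, has norm at most $|t|\,\|[H,P]\chi(H)\|$. This proves (1.2).

**(c)** Let $\Pi_d=1(H_d\le E)$ and $Z=1(H>E+1)\Pi_d$. Then
$$HZ-ZH_d=1(H>E+1)H_o\Pi_d,\qquad\|H_o\Pi_d\|\le C\eta+C\varepsilon\|Z\|_{\mathcal D}.$$
Apply (4.11) on $\operatorname{Ran}\Pi_d$ and absorb the last term. This gives
$$\|1(H>E+1)\Pi_d\|_{\mathcal D}+\|H_o\Pi_d\|\le C\eta.\tag{5.1}$$
Since $(HU^*-U^*H_{\rm eff})1(H_{\rm eff}\le E)=H_o\Pi_dU^*$, the estimate in (c) follows. Applying it to Weyl sequences gives the spectral statement.

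**(d)** Let $P',U'$ be the operators of [WT] for the cutoff energy $E+4$, with their effective space identified unitarily with $\mathcal H_{\rm eff}$. By [WT, Proposition 4 and Step 6 of its proof],
$$\|P'-S\|_{\mathfrak B}+\|U'^*-I\|\le C\varepsilon,\qquad\|[H,P']\,1(H\le E+4)\|\le C\varepsilon^3 .$$
The Sz.-Nagy unitary
$$\mathcal V=(PP'+P^\perp P'^\perp)\big(1-(P-P')^2\big)^{-1/2}$$
satisfies $\mathcal VP'=P\mathcal V$ and $\mathcal V=1+O(\varepsilon)$ in $\mathfrak B$. Up to $O(\varepsilon^4)$ in $\mathfrak B$, it is a polynomial of degree four in $P$ and $P'$.

Suppose $Z_1,Z_2$ are $O(1)$ in $\mathfrak B$ and $[H,Z_i]1(H\le E')=O(\varepsilon^3)$. Then (4.11) gives
$$\|1(H>E')Z_2\,1(H\le E'-1)\|_{\mathcal D}=O(\varepsilon^3),$$
and hence $[H,Z_1Z_2]1(H\le E'-1)=O(\varepsilon^3)$. Using this three times, we obtain $[H,\mathcal V]1(H\le E+1)=O(\varepsilon^3)$.

Choose $U=U'\mathcal V^*$. The proofs of (b) and (c) are unchanged, (a) still holds, and
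$$H_{\rm eff}-H'_{\rm eff}=U'\mathcal V^*[H,\mathcal V]U'^* .$$
The proof of (5.1) applies to $P'$, with $\varepsilon^3$ in place of $\eta$. It shows that $1(H>E+1)U'^*1(H'_{\rm eff}\le E)$ is $O(\varepsilon^3)$ as a map into $\mathcal D$. This proves (d). ∎

## 6. Proof of Theorem 2

We build a potential that, for every small $\varepsilon$, drives a complete Rabi oscillation out of the ground state band.

**The potential.** The Pöschl–Teller operator $K_*=-\partial_y^2-6\operatorname{sech}^2y$ has spectrum $\{-4,-1\}\cup[0,\infty)$. Its normalized eigenfunctions $\varphi_0,\varphi_1$ are positive multiples of $\operatorname{sech}^2y$ and $\operatorname{sech}y\tanh y$. Thus
$$\gamma:=\tfrac12\langle\varphi_0,\tanh y\;\varphi_1\rangle>0.$$
In the cases $(C^p)$, $(G^s)$ and $(C^\infty)$ respectively, put
$$\alpha_m=m^{-p},\qquad\alpha_m=e^{-m^{1/s}},\qquad\alpha_m=e^{-m}+m\sup_{\varepsilon\le3/m}\eta_0(\varepsilon).$$
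Define
$$V_c(x,y)=-6\operatorname{sech}^2y+u(x)\tanh y,$$
$$u=\sum_{m\ge m_0}u_m,\qquad u_m(x)=\alpha_m\cos(mx)\,e^{-\alpha_m^6(x-x_m)^2},$$
and set $V^\varepsilon(x,\nu)=V_c(x,\nu/\varepsilon)$ on all of $\mathbb R^2$.

Choose the centres $x_m$ inductively, so far apart that
$$\sum_me^{-\alpha_m^3|x-x_m|}\le2\ \text{ on }\mathbb R,\qquad\sum_{l\ne m}|u_l|\le\alpha_m^2\ \text{ on }\Omega_m=\{|x-x_m|\le\alpha_m^{-2}\}.$$
Then
$$u=\alpha_m\cos(mx)+O(\alpha_m^2)\quad\text{on }\Omega_m.\tag{6.1}$$

The functions $\alpha_m\cos(mx)$ are uniformly bounded in the class under consideration. In the Gevrey case this is the inequality $m^je^{-m^{1/s}}\le s^{sj}j!^s$. By Cauchy's estimate, the $j$-th derivative of the Gaussian factor is at most $Cj!\,e^{-\alpha_m^3|x-x_m|}$. Leibniz' rule and summation show that $u$ belongs to the class.

For large $m_0$ we have $|u|\le\frac12$. The band assumption then holds with $f=-4$, $g_1=\frac12$ and $g_2=\frac52$. The ground state is simple and decays exponentially, uniformly in $x$.

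**A resonance.** Given $\varepsilon$, put $m=\lceil2/\varepsilon\rceil$, $\alpha=\alpha_m$ and $\beta=\varepsilon m$, so that $\beta\to2$ as $\varepsilon\to0$. Define
$$\xi_l=\tfrac12(3/\beta+\beta)-l\beta,\qquad\lambda=\xi_0^2-4=\xi_1^2-1 .$$
As $\varepsilon\to0$,
$$\lambda\to-\tfrac{15}{16},\qquad\lambda-\xi_{-1}^2\to-15,\qquad\lambda-\xi_2^2\to-6 .$$
In the variables $(x,y)$ we have $H=H_*+u(x)\tanh y$, where $H_*=-\varepsilon^2\partial_x^2+K_*$. For $j=0,1$, the functions $e_j=e^{i\xi_jx/\varepsilon}\varphi_j(y)$ solve $H_*e_j=\lambda e_j$, and
$$\cos(mx)\tanh y\;e_j=\tfrac12\sum_{l=j\pm1}e^{i\xi_lx/\varepsilon}\tanh y\;\varphi_j .$$

On the $l$-th mode, $H_*-\lambda$ acts as $K_*-(\lambda-\xi_l^2)$. This is uniformly invertible for $l=-1,2$, and uniformly invertible on $\varphi_l^\perp$ for $l=0,1$. Therefore
$$\cos(mx)\tanh y\;e_j=\gamma\,e_{1-j}+(H_*-\lambda)e_j',$$
where $e'_j$ is a sum of two terms $e^{i\xi_lx/\varepsilon}v(y)$ with $\|v\|_{H^2}\le C$.

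Fix $\zeta_0\in C_c^\infty(-1,1)$ with $\|\zeta_0\|_2=1$, and put
$$\psi_j=\alpha\,\zeta_0\big(\alpha^2(x-x_m)\big)\,(e_j-\alpha e_j').$$
Then $\|\psi_j\|=1+O(\alpha)$. Derivatives of the envelope cost $O(\alpha^2)$, so (6.1) gives
$$(H-\lambda)\psi_j=\alpha\gamma\,\psi_{1-j}+O(\alpha^2)\quad\text{in }L^2 .$$
By Duhamel's formula,
$$e^{-it(H-\lambda)}\psi_0=\cos(\alpha\gamma t)\,\psi_0-i\sin(\alpha\gamma t)\,\psi_1+O(\alpha^2|t|).$$
At time $t_*=\pi/(2\alpha\gamma)$, this equals $-i\psi_1+O(\alpha)$.

**Conclusion.** Since $\lambda<-\frac12$ and $(H-\lambda)\psi_0=O(\alpha)$, we have $1(H\le0)\psi_0=\psi_0+O(\alpha)$. On $\Omega_m$, the projection $P_0(x)$ differs by $O(\alpha)$ from the projection onto $\varphi_0$. Hence $S\psi_0=\psi_0+o(1)$ and $S\psi_1=o(1)$. As $\|P-S\|\le\frac14$,
$$\|P^\perp\psi_0\|\le\tfrac14+o(1),\qquad\|P^\perp\psi_1\|\ge\tfrac34-o(1).$$
Since $P^\perp U^*=0$, the assumed estimate implies
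$$\eta't_*\|\psi_0\|\ge\|P^\perp e^{-it_*H}P\,1(H\le0)\psi_0\|\ge\|P^\perp\psi_1\|-\|P^\perp\psi_0\|-o(1)\ge\tfrac12-o(1).$$
Thus $\eta'\ge c\,\alpha_m$. Since $2/\varepsilon\le m\le3/\varepsilon$, all three lower bounds follow. ∎

## References

Statement numbers for [WT] refer to the arXiv version.

[CPT] H. Cornean, G. Peluso, M. H. Thorn, *Almost invariant subspaces in the topologically non-trivial setting: a pedestrian approach*, arXiv:2610.16393.

[DEM] P. Duclos, P. Exner, B. Meller, *Exponential bounds on curvature-induced resonances in a two-dimensional Dirichlet tube*, Helv. Phys. Acta 71 (1998).

[HJ] G. Hagedorn, A. Joye, *A time-dependent Born–Oppenheimer approximation with exponentially small error estimates*, Comm. Math. Phys. 223 (2001).

[HL] S. Haag, J. Lampart, *The adiabatic limit of the connection Laplacian*, J. Geom. Anal. 29 (2019); arXiv:1705.09801.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

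[KN] T. Kotake, M. S. Narasimhan, *Regularity theorems for fractional powers of a linear elliptic operator*, Bull. Soc. Math. France 90 (1962).

[LT] J. Lampart, S. Teufel, *The adiabatic limit of Schrödinger operators on fibre bundles*, Math. Ann. 367 (2017); arXiv:1402.0382.

[Ma] A. Martinez, *Precise exponential estimates in adiabatic theory*, J. Math. Phys. 35 (1994).

[MS] A. Martinez, V. Sordoni, *Twisted pseudodifferential calculus and application to the quantum evolution of molecules*, Mem. Amer. Math. Soc. 200 (2009); arXiv:0809.3663.

[Na] S. Nakamura, *On an example of phase-space tunneling*, Ann. Inst. H. Poincaré Phys. Théor. 63 (1995).

[Ne] G. Nenciu, *Linear adiabatic theory. Exponential estimates*, Comm. Math. Phys. 152 (1993).

[NS] G. Nenciu, V. Sordoni, *Semiclassical limit for multistate Klein–Gordon systems: almost invariant subspaces, and scattering theory*, J. Math. Phys. 45 (2004).

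[PST] G. Panati, H. Spohn, S. Teufel, *Space-adiabatic perturbation theory*, Adv. Theor. Math. Phys. 7 (2003).

[So] V. Sordoni, *Reduction scheme for semiclassical operator-valued Schrödinger type equation and application to scattering*, Comm. Partial Differential Equations 28 (2003).

[WT] J. Wachsmuth, S. Teufel, *Effective Hamiltonians for constrained quantum systems*, Mem. Amer. Math. Soc. 230 (2014); arXiv:0907.0351.
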